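\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\title{Sets with $s$ distances that need $n^{s-2-o(1)}$ parts in Borsuk's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Abstract and introduction}

Borsuk's question \cite{Bor} (1933) is whether $n+1$ parts always suffice to
split a bounded subset of $\mathbb R^n$ with at least two points into sets of
smaller diameter. Kahn and Kalai \cite{KK} (1993) showed that they do not. The
number of different distances in their examples grows with the dimension.

Larman had asked what happens if only two distances occur, see
\cite[Problem 2.12]{Kal}. Bondarenko \cite{Bon} (2013) found a two-distance
counterexample in dimension 65, and Jenrich \cite{Jen} found one in dimension 64
inside it, see also \cite{JB}. The lower bounds that these examples give in
higher dimensions are linear in $n$.

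Without a restriction on the distances, the dimension was lowered in 2026 to 63
for a finite set \cite{Gri,Ji} and to 9 for an infinite set \cite{OAI}. Also in
2026, the constant $c$ in the lower bound $c^{\sqrt n}$ of Kahn and Kalai was
raised in \cite{AKKR} and \cite{Gla}.

This article asks how many parts can be necessary when the number of distances
stays bounded. An \emph{$s$-distance set} is a set in which at most $s$
different distances occur between different points. Let $b_s(n)$ be the least
number such that every $s$-distance set in $\mathbb R^n$ with at least two points
can be divided into at most that many parts of smaller diameter. By a theorem of
Bannai, Bannai and Stanton \cite{BBS} and of Blokhuis \cite{Blo}, an $s$-distance
set in $\mathbb R^n$ has at most $\binom{n+s}{s}$ points. Giving each point a
part of its own therefore shows
$$b_s(n)\le\binom{n+s}{s}\le (n+1)^s .$$
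We prove that for fixed $s$ no method of division can lower this exponent by
more than 2.

\medskip
\noindent\textbf{Theorem.} \emph{For all integers $s\ge3$ and $n\ge 2^{400s}$,}
$$b_s(n)\ \ge\ n^{s-2}\cdot 2^{-10\,s\sqrt{s\log_2 n}} .$$
\emph{The bound is attained by subsets of $\{-1,0,1\}^n$ that lie on a sphere.}
\medskip

So for each fixed $s$ and $n\to\infty$,
$$n^{s-2-o(1)}\le b_s(n)\le (n+1)^s .$$
Four distances already force $n^{2-o(1)}$ parts. If $s$ tends to infinity with
$n$, however slowly, then $b_s(n)$ exceeds every polynomial in $n$. If in
addition $s=o(\log n)$, the two bounds give the asymptotic formula
$$\log b_s(n)=(1+o(1))\,s\log n .$$
I know of no published lower bound for fixed $s$ whose exponent grows with $s$.
The theorem concerns high dimensions only. It does not lower the smallest known
dimension of a counterexample, and it gives nothing new for two or three
distances.

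The points of our sets are $\pm1$-valued functions on small subspaces of a binary
vector space. The subspaces are chosen at random, so their pairwise intersections
have low dimension and few distances occur. In a part of smaller diameter all
functions are restrictions of one sign function on the whole space. The signs are
arranged so that no such function can serve many subspaces. The proof uses
neither a computer nor any of the cited results.

Several ingredients have earlier sources. The vectors of Section 2 are, up to
scaling, the projectors of real stabilizer codes written in the basis of Pauli
matrices. These projectors and their inner products appear in the Grassmannian
packings of Calderbank, Hardin, Rains, Shor and Sloane \cite{CHRSS}. That their
signs cannot be chosen consistently is the observation of Mermin \cite{Mer} and
Peres \cite{Per}, and Section 5 gives a quantitative form of it. The counting in
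that section follows an argument of Alon and R\"odl \cite{AR}. Random selection
as a way to destroy large sets without orthogonal pairs was used by Alon and
Szegedy \cite{AS}.

\section{Euclidean representations of singular subspaces}

Let $m$ be a positive integer, $V=\mathbb F_2^m\times\mathbb F_2^m$ and
$v=|V|=4^m$. For elements $x=(a,b)$ and $y=(c,d)$ of $V$ we put
$$\beta(x,y)=a\cdot d,\qquad Q(x)=\beta(x,x),\qquad
\omega(x,y)=\beta(x,y)+\beta(y,x),$$
where $a\cdot d\in\mathbb F_2$ is the standard scalar product. The bilinear form
$\omega$ is nondegenerate, and
$$Q(x+y)=Q(x)+Q(y)+\omega(x,y).$$

A linear subspace $U$ of $V$ is called \emph{singular} if $Q$ vanishes on $U$.
Then $\omega$ vanishes on $U\times U$, so $\beta$ is symmetric on $U$. A
\emph{signing} of $U$ is a function $f:U\to\{-1,1\}$ with
\begin{equation}\label{sign}
f(x+y)=f(x)f(y)(-1)^{\beta(x,y)}\qquad\mbox{for all }x,y\in U .
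\end{equation}
Every singular subspace has a signing. For a basis $x_1,\dots,x_k$ of $U$ we can
take
$$f\Bigl(\sum_i\lambda_ix_i\Bigr)=(-1)^{\sum_{i<j}\lambda_i\lambda_j\beta(x_i,x_j)} .$$
This satisfies (\ref{sign}) because the matrix $(\beta(x_i,x_j))$ is symmetric
and has zero diagonal.

For each singular subspace $U$ we fix one signing $f_U$ and extend it by zero to
all of $V$. In this way $f_U$ becomes a vector with entries $-1,0,1$ in the
$v$-dimensional Euclidean space $\mathbb R^V$.

Let $U$ and $U'$ be singular subspaces. By (\ref{sign}) the product $f_Uf_{U'}$
is a homomorphism from the additive group $U\cap U'$ to $\{-1,1\}$. The values of
a nontrivial homomorphism sum to zero, so
\begin{equation}\label{ip}
\langle f_U,f_{U'}\rangle=\left\{\begin{array}{ll}
2^{\dim(U\cap U')} & \mbox{if $f_U$ and $f_{U'}$ agree on $U\cap U'$}\\
0 & \mbox{otherwise.}\end{array}\right.
\end{equation}
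If both subspaces have dimension $k$, then
\begin{equation}\label{dist}
\|f_U\|^2=2^k,\qquad \|f_U-f_{U'}\|^2=2^{k+1}-2\langle f_U,f_{U'}\rangle .
\end{equation}

A \emph{sign function} is any function $g:V\to\{-1,1\}$. We say that $g$
\emph{fits} a singular subspace $U$ if the restriction of $g$ to $U$ is a
signing.

\section{Random singular subspaces}

Let $1\le k\le m$. A \emph{frame} is a sequence $x_1,\dots,x_k$ of linearly
independent elements of $V$ that span a singular subspace. A \emph{random
singular subspace} is the span of a frame chosen uniformly from all frames.

We count the frames step by step. Let $0\le j<k$, and let $x_1,\dots,x_j$ be a
basis of a singular subspace $W$. Write $W^\perp$ for the orthogonal space of
$W$ with respect to $\omega$. It has $v/2^j$ elements. The possible choices for
$x_{j+1}$ are the zeros of $Q$ in $W^\perp\setminus W$. We have
\begin{align*}
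\sum_{x\in W^\perp}(-1)^{Q(x)}
&=2^{-j}\sum_{w\in W}\sum_{x\in V}(-1)^{Q(x)+\omega(x,w)}\\
&=2^{-j}\sum_{w\in W}\sum_{x\in V}(-1)^{Q(x+w)}
=\sum_{a,b}(-1)^{a\cdot b}=2^m .
\end{align*}
Hence the number of choices for $x_{j+1}$ is
\begin{equation}\label{step}
\frac{v}{2^{j+1}}+2^{m-1}-2^j\ \ge\ \frac{v}{2^{j+1}} .
\end{equation}
This number depends only on $j$. So a uniformly chosen frame can be produced by
choosing $x_1,x_2,\dots$ in turn, each uniformly from the possible elements.
Multiplying the bounds (\ref{step}) gives
\begin{equation}\label{frames}
\mbox{number of frames}\ \ge\ v^k\,2^{-k(k+1)/2}.
\end{equation}

Now let $U$ be a fixed subspace of dimension $k$ and $U'$ a random singular
subspace. We claim that for each integer $r\ge1$
\begin{equation}\label{meet}
\Pr\bigl(\dim(U\cap U')\ge r\bigr)\le\bigl(2^{4k}/v\bigr)^r .
\end{equation}

Let $x_1,\dots,x_k$ be the frame that spans $U'$. The number
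$\dim(U\cap U')=2k-\dim(U+U')$ equals the number of indices $j$ with
$$x_j\in U+\operatorname{span}(x_1,\dots,x_{j-1}).$$
The space on the right has at most $2^{2k}$ elements, and by (\ref{step}) there
are at least $v/2^k$ choices for $x_j$. So this event has conditional probability
at most $2^{3k}/v$, whatever the earlier choices were. It occurs at $r$
prescribed indices with probability at most $(2^{3k}/v)^r$. There are at most
$2^k\le 2^{kr}$ sets of indices, and (\ref{meet}) follows.

\section{The graph of a sign function}

In this section and the next, $g$ is a fixed sign function. For $x,y\in V$ we put
$$K(x,y)=g(x+y)(-1)^{\beta(x,y)},\qquad M(x,y)=g(x)g(y)K(x,y).$$
The norm $\|\cdot\|$ of a matrix is its operator norm. Our first claim is that,
whatever $g$ is,
\begin{equation}\label{norm}
\|M\|\le v^{3/4}.
\end{equation}

The matrix $M$ arises from $K$ by changing the signs of some rows and columns, so
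it suffices to bound $\|K\|$. For $h:V\to\mathbb R$ we use the Fourier transform
in the second variable,
$$\hat h(a,\xi)=2^{-m/2}\sum_{b\in\mathbb F_2^m}h(a,b)(-1)^{\xi\cdot b}.$$
It preserves the Euclidean norm and is its own inverse. In particular
$$g(a+c,b+d)=2^{-m/2}\sum_\xi\hat g(a+c,\xi)(-1)^{\xi\cdot b+\xi\cdot d}.$$
Let $\varphi,\psi:V\to\mathbb R$. Inserting the last formula and summing over $b$
and $d$, we get
\begin{align*}
\langle\varphi,K\psi\rangle
&=\sum_{a,b,c,d}\varphi(a,b)\,\psi(c,d)\,g(a+c,b+d)(-1)^{a\cdot d}\\
&=2^{m/2}\sum_{a,c,\xi}\hat\varphi(a,\xi)\,\hat\psi(c,\xi+a)\,\hat g(a+c,\xi).
\end{align*}
Substitute $\eta=\xi+a$ and $\zeta=\xi+a+c$. The last sum becomes the trace of
the product $T_1T_2T_3$ of the three $2^m\times2^m$ matrices
$$T_1(\xi,\eta)=\hat\varphi(\xi+\eta,\xi),\quad
T_2(\eta,\zeta)=\hat\psi(\eta+\zeta,\eta),\quad
T_3(\zeta,\xi)=\hat g(\zeta+\xi,\xi).$$
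Their entries are the values of $\hat\varphi$, $\hat\psi$ and $\hat g$ in another
order. Their Frobenius norms are therefore $\|\varphi\|$, $\|\psi\|$ and
$\|g\|=v^{1/2}$. By the Cauchy--Schwarz inequality, the absolute value of the
trace is at most the product of these norms. Since $2^{m/2}=v^{1/4}$, we obtain
$|\langle\varphi,K\psi\rangle|\le v^{3/4}\|\varphi\|\,\|\psi\|$. This proves
(\ref{norm}).

\medskip
Let $G$ be the graph on $V$, with loops allowed, in which $x$ and $y$ are adjacent
iff $M(x,y)=M(y,x)=1$. All entries of $M$ are $\pm1$, and
$M(x,y)M(y,x)=(-1)^{\omega(x,y)}$. The adjacency matrix $A$ of $G$ has the entries
$\frac14(1+M(x,y))(1+M(y,x))$, so
$$A=\tfrac14J+E,\qquad E=\tfrac14\,(M+M^{T}+H),$$
where $J$ is the all-one matrix and $H(x,y)=(-1)^{\omega(x,y)}$. As $\omega$ is
nondegenerate, $HH^T=vI$ and $\|H\|=v^{1/2}$. With (\ref{norm}) this gives
$\|E\|\le\frac34v^{3/4}$.

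We deduce that for every $S\subseteq V$
\begin{equation}\label{heavy}
\bigl|\{x\in S:\ x\mbox{ has more than }|S|/3\mbox{ neighbours in }S\}\bigr|
\le 9v^{3/4}.
\end{equation}

We may assume that $S$ is not empty. Let $t$ be the left-hand side and
$\mathbf 1_S$ the indicator vector of $S$. A vertex $x$ has
$|S|/4+(E\mathbf 1_S)(x)$ neighbours in $S$. So each of the $t$ vertices has
$(E\mathbf 1_S)(x)>|S|/12$, and
$$t\,\frac{|S|^2}{144}\le\|E\mathbf 1_S\|^2\le\frac9{16}\,v^{3/2}|S| .$$
Thus $t^2\le t|S|\le81v^{3/2}$, which is (\ref{heavy}).

\section{The subspaces that a sign function fits}

Assume that $3^{k+1}\le v^{1/4}$, and let $U$ be a random singular subspace of
dimension $k$. We claim that
\begin{equation}\label{fit}
\Pr(g\mbox{ fits }U)\le 4^k\,(2/3)^{k(k-1)/2}.
\end{equation}
The exponent is quadratic in $k$, while $U$ has only $2^k$ elements. This will
allow us to make the probability smaller than any fixed power of $1/v$ with
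subspaces of size $v^{o(1)}$.

If $g$ fits $U$, then $M(x,y)=1$ for all $x,y\in U$ by (\ref{sign}). The members
of a frame spanning $U$ are then pairwise adjacent in $G$. So we count the
sequences $x_1,\dots,x_k$ in which $x_i$ and $x_j$ are adjacent for all $i<j$.

For such a sequence put $S_1=V$, and let $S_{j+1}$ be the set of neighbours of
$x_j$ in $S_j$. Then $x_j\in S_j$, and $S_j$ depends only on
$x_1,\dots,x_{j-1}$. Call step $j$ \emph{light} if $|S_{j+1}|\le|S_j|/3$, and
\emph{heavy} otherwise. Fix one of the $2^k$ patterns of light and heavy steps.

At the $i$-th light step the current set $S_j$ has at most $v/3^{i-1}$ elements,
so there are at most that many choices for $x_j$. At a heavy step there are at
most $9v^{3/4}$ choices by (\ref{heavy}), and $9v^{3/4}\le v/3^{k-1}$ by our
assumption. Hence the number of sequences with the fixed pattern is at most
$$\prod_{i=1}^k\frac{v}{3^{i-1}}=v^k\,3^{-k(k-1)/2}.$$
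We multiply by $2^k$ and divide by the bound (\ref{frames}). The result is
$$2^k\cdot2^{k(k+1)/2}\cdot3^{-k(k-1)/2}=4^k\,(2/3)^{k(k-1)/2},$$
which proves (\ref{fit}).

\section{A selection of singular subspaces}

From now on let $s$, $m$ and $k$ be integers with
$$s\ge3,\qquad m\ge200s,\qquad k=\bigl\lceil3\sqrt{ms}\,\bigr\rceil .$$
Then $k>s$. From $\sqrt{ms}\le m/14$ and $m\ge600$ we get
\begin{equation}\label{small}
4(k+1)\le\tfrac67m+8\le m .
\end{equation}
So $k\le m$ and $3^{k+1}\le4^{m/4}=v^{1/4}$, and Sections 3 and 5 apply. Further,
$k(k-1)\ge\frac79k^2\ge7ms$ and $(2/3)^7<1/16$. By (\ref{fit}), each sign
function fits a random singular subspace with probability at most
$$\delta=4^k\cdot16^{-ms/2}=4^kv^{-s}.$$

Put
$$N=\bigl(v/2^{4k+1}\bigr)^{s-1}.$$
By (\ref{small}) we have $v/2^{4k+1}\ge2^{m+3}$. So $N$ is an integer and
$N\ge64v$. Also $N\delta\le1/4$.

We choose $N$ random singular subspaces $U_1,\dots,U_N$ of dimension $k$
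independently, and we estimate the probabilities of two events.

First, call a pair $i<j$ \emph{bad} if $\dim(U_i\cap U_j)\ge s-1$. By
(\ref{meet}), a given pair is bad with probability at most
$$\bigl(2^{4k}/v\bigr)^{s-1}=\frac1{2^{s-1}N}\le\frac1{4N}.$$
The expected number of bad pairs is at most $N/8$. By Markov's inequality, the
probability of having $N/2$ or more bad pairs is at most $1/4$.

Second, there are $2^v$ sign functions. The probability that one of them fits
$U_i$ for $v$ or more indices $i$ is at most
$$2^v\binom Nv\delta^v\le(2N\delta)^v\le2^{-v}.$$

The two probabilities sum to less than 1, so there is a choice for which neither
event occurs. We fix such a choice and delete one member of each bad pair. This
leaves a family $\mathcal F$ of singular subspaces of dimension $k$ with the
following properties:
\begin{gather}
\dim(U\cap U')\le s-2\quad\mbox{for all different }U,U'\in\mathcal F,\label{Fa}\\
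|\mathcal F|\ge N/2,\label{Fb}\\
\mbox{each sign function fits fewer than $v$ members of $\mathcal F$.}\label{Fc}
\end{gather}
For (\ref{Fb}), note that the remaining subspaces are pairwise different, because
two equal subspaces would form a bad pair.

\section{The $s$-distance counterexamples}

We define
$$X=\{f_U:\ U\in\mathcal F\}\subset\{-1,0,1\}^V .$$
Different subspaces give vectors with different supports, so $|X|\ge N/2$. By
(\ref{ip}) and (\ref{Fa}), the inner product of two different vectors of $X$ is
one of the $s$ numbers
$$0,\ 1,\ 2,\ 4,\ \dots,\ 2^{s-2}.$$
By (\ref{dist}), $X$ is an $s$-distance set on a sphere in $\mathbb R^v$.

Let $Y$ be a subset of $X$ without two orthogonal vectors. By (\ref{ip}), any two
vectors of $Y$ agree wherever both are nonzero. We can therefore define a sign
function $g$ as follows. If $x\in U$ for some $f_U\in Y$, we put $g(x)=f_U(x)$.
For all other $x$ we put $g(x)=1$. This function fits every $U$ with $f_U\in Y$,
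and (\ref{Fc}) gives
\begin{equation}\label{part}
|Y|<v .
\end{equation}

Since $|X|\ge N/2>v$, the set $X$ itself contains two orthogonal vectors. All
inner products are nonnegative, so by (\ref{dist}) the diameter of $X$ is attained
exactly by the orthogonal pairs. Hence (\ref{part}) holds for every part of smaller
diameter, and the number of parts in a division of $X$ is at least
\begin{equation}\label{parts}
\frac N{2v}=v^{s-2}\,2^{-(4k+1)(s-1)-1}.
\end{equation}

It remains to pass to an arbitrary dimension $n\ge2^{400s}$. Put $L=\log_2n$ and
$m=\lfloor L/2\rfloor$. Then $m\ge200s$ and $n/4<v\le n$. By adding zero
coordinates we regard $X$ as a subset of $\{-1,0,1\}^n$. From (\ref{parts}) we get
$$b_s(n)\ge n^{s-2}\,2^{-2(s-2)-(4k+1)(s-1)-1}\ge n^{s-2}\,2^{-(4k+3)s}.$$
Finally,
$$4k+3\le12\sqrt{ms}+7\le13\sqrt{ms}\le13\sqrt{sL/2}\le10\sqrt{sL}.$$
This completes the proof of the theorem.

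\section{The remaining gap}

For the sets $X$ above, the exponent $s-2$ cannot be improved. For each
$U\in\mathcal F$ choose $s-2$ linearly independent elements of $U$, and record
them together with the values that $f_U$ takes on them. There are at most
$(2v)^{s-2}$ possible records.

Suppose that two different members $U$ and $U'$ have the same record. By
(\ref{Fa}), the recorded elements form a basis of $U\cap U'$. The homomorphism
$f_Uf_{U'}$ is trivial on this basis, so $f_U$ and $f_{U'}$ are not orthogonal by
(\ref{ip}). Sorting the vectors by their records thus divides $X$ into at most
$(2v)^{s-2}$ parts of smaller diameter.

The exact order of $b_s(n)$ for fixed $s$, between $n^{s-2-o(1)}$ and $n^s$, is
not determined here.

\end{document}
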